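\documentclass[reqno]{amsart}
\usepackage{amsmath, amsthm, amssymb}
\usepackage[margin=1.2in]{geometry}

\newcommand\N{\mathbb{N}}
\newcommand\R{\mathbb{R}}
\newcommand\Z{\mathbb{Z}}
\renewcommand\a{\mathfrak{a}}
\newcommand\Hk{\mathcal{H}}
\newcommand\F{\mathcal{F}}
\newcommand\J{\mathcal{J}}
\newcommand\G{\mathcal{G}}
\newcommand\D{\mathcal{D}}
\newcommand\sh{\mathsf{t}}
\newcommand\one{\mathbf{1}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\LP}[1]{\|#1\|_{\mathrm{LP}}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{Radial Wavelet Bases Beyond the Complex Case}
\author{Claude}
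\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We construct radial wavelet bases for every Cartan motion group, in particular on the spectra of real symmetric and quaternionic Hermitian matrices and for rotation invariant functions in every dimension. They are Riesz bases, and they consist of the dyadic dilates of hypergroup translates, along lattice points, of finitely many smooth compactly supported radial functions. The construction works for the Bessel functions of any Weyl group with any nonnegative multiplicity. Radial wavelet bases were previously known only in the complex case, where the spherical functions are elementary.

We also prove that orthogonality is obstructed outside the complex case. The radial $L^2$-functions on $\R^d$ have an orthogonal basis generated by finitely many Schwartz wavelets, with arbitrary translation parameters, if and only if $d=1$ or $d=3$. In higher rank we obtain the corresponding obstruction for wavelets of Meyer type and translations along lattice points. Finally, we construct nearly orthonormal wavelet bases for Dunkl translations.
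\end{abstract}

\maketitle

\section{Introduction}

Let a compact group $K$ act orthogonally on a Euclidean space $V$, and call a function on $V$ radial if it is $K$-invariant. Dilations preserve radial functions, and so do the averaged translations
\begin{equation}\label{geomT}
T_xF(y)=\int_K F(y-u.x)\,du .
\end{equation}
The radial form of the basic problem of wavelet theory asks for radial functions $\psi^1,\dots,\psi^r$ and discrete sets of \emph{nodes} $X_1,\dots,X_r$ such that the functions
\begin{equation}\label{system}
(T_x\psi^i)(2^j\,\cdot)\qquad (j\in\Z,\ 1\le i\le r,\ x\in X_i)
\end{equation}
form, after normalization, a basis of $L^2(V)^K$.

Rauhut and R\"osler \cite{RR05} solved this problem for $SO(3)$ acting on $\R^3$, and raised the question of orthogonal radial wavelet bases in other dimensions. Langen and R\"osler \cite{LR24} solved it for $U(n)$ acting on Hermitian matrices, and indicated an extension to other adjoint representations. These are the Cartan motion groups of complex type. Their spherical functions are quotients of exponential sums by a polynomial, and both papers rest on the resulting periodicity. Elsewhere there are frames: see \cite{EF95, RR05} for $SO(d)$, \cite{Rau05} for compact symmetry groups and \cite{Bui26} for the Dunkl setting. There are also the orthonormal bases of \cite{AH13} on spaces of homogeneous type, but these are not generated by translations. To our knowledge, no basis of the form \eqref{system} was known outside the complex case.

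In this paper we consider an arbitrary Cartan motion group $K\ltimes\mathfrak p$. Examples are $O(d)$ acting on $\R^d$, and the actions on real symmetric, quaternionic Hermitian or rectangular matrices whose orbits are labelled by eigenvalues or singular values. The space $L^2(\mathfrak p)^K$ is a weighted $L^2$-space on a Weyl chamber, and $T_x$ is determined by a root system and a multiplicity function $k$. The complex case is $k=1$. We allow every $k\ge0$, whether or not it comes from a group.

Our first result, Theorem \ref{thm:main}, solves the problem in this generality. \emph{There is always a Riesz basis of the form \eqref{system} with smooth compactly supported wavelets and with nodes in a lattice.} The wavelets may instead be chosen of Meyer type, meaning that their Hankel transforms are smooth with compact support away from the origin. Our second result, Theorem \ref{thm:rigid}, explains why we speak of Riesz bases. \emph{If $k$ takes a value other than $0$ and $1$, then wavelets of Meyer type with lattice nodes in the open chamber never give an orthogonal basis. In rank one this holds for all Schwartz wavelets and all sets of nodes.} So for Schwartz wavelets the question of \cite{RR05} has a positive answer exactly in dimensions one and three.

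The construction starts from a Euclidean basis with a single Weyl group invariant generator, the polyharmonic wavelet (cf. \cite{MRU91, KUW13}). Far from the walls of the chamber, generalized translations are close to ordinary ones, and a perturbation argument applies. The difficulty lies near the walls. A wavelet must be invariant under the whole Weyl group, whereas the basis elements needed there are not symmetric about their centers. We therefore move the node far away from the wall and use a wavelet made of several distant pieces, which the Weyl group permutes. One piece lands at the required place. The others are not small, but they land away from the face under consideration and so contribute only a triangular perturbation. This is repeated face by face. Both results use limits at infinity, in the spirit of the limit operator method \cite{RRS04}. For the second one, orthogonality forces a commutator identity on a limiting Euclidean basis, which we show to be impossible. This use of commutators is related to Battle's proof of the Balian--Low theorem \cite{Bat88}.

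Some questions remain open. We obtain no explicit bound for the number $r$ of wavelets, and our bases are not derived from a scaling function. Theorem \ref{thm:rigid} does not cover slowly decaying wavelets, nor arbitrary nodes in higher rank.

Section \ref{sec:radial} fixes the setting and describes generalized translations at infinity. Section \ref{sec:ref} provides the Euclidean basis, which is turned into a radial wavelet basis in Section \ref{sec:constr}. Section \ref{sec:ortho} treats orthogonality, and Section \ref{sec:app} carries the construction over to Dunkl translations.

\section{Bessel Functions and Generalized Translation}\label{sec:radial}

Let $\Sigma$ be a reduced root system in $\a=\R^n$, which need not span $\a$. We write $W$ for its reflection group, $\Sigma_+$ for a positive subsystem, $\Pi$ for the simple roots and $\a_+$ for the open positive chamber. Throughout we assume that $W$ leaves a lattice $\Lambda\subset\a$ of full rank invariant, as every Weyl group does. The reflection $\sigma_\alpha$ satisfies $\lambda-\sigma_\alpha\lambda\in\Lambda$ for $\lambda\in\Lambda$, so $\ip\alpha\Lambda$ is discrete for each root $\alpha$. Fix a $W$-invariant function $k\colon\Sigma\to[0,\infty)$ and put
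\[
\omega(x)=\prod_{\alpha\in\Sigma_+}|\ip\alpha x|^{2k_\alpha}.
\]
Functions on $\a_+$ are identified with $W$-invariant functions on $\a$ when convenient. The classical Fourier transform is $\widehat\theta(\xi)=\int\theta(x)e^{-i\ip x\xi}dx$, with inverse $g\mapsto g^\vee$.

Let $E$ be the Dunkl kernel and $J(x,z)=|W|^{-1}\sum_wE(wx,z)$ the Bessel function. For a suitable $c_k>0$, the Hankel transform
\[
\Hk f(\xi)=c_k\int_{\a_+}f(x)J(x,-i\xi)\,\omega(x)dx
\]
is unitary on $L^2(\a_+,\omega)$ and an automorphism of the Schwartz space $\mathcal S(\a)^W$, see \cite{dJ93}. The generalized translation is defined by
\[
\Hk(T_xf)(\xi)=J(x,-i\xi)\,\Hk f(\xi).
\]
It differs from the one in \cite{LR24} by the sign of $x$. We write $D$ for the unitary multiple of $f\mapsto f(2\,\cdot)$, in whichever $L^2$-space we work.

For a Cartan motion group $K\ltimes\mathfrak p$, let $\a\subset\mathfrak p$ be maximal abelian, $\Sigma$ the set of indivisible restricted roots, and $k_\alpha=\frac12(m_\alpha+m_{2\alpha})$ in terms of the root multiplicities. Then restriction to $\a$ identifies $L^2(\mathfrak p)^K$ with $L^2(\a_+,\omega)$, the functions $J(\cdot,z)$ are the spherical functions \cite{dJ06}, and $T_x$ is given by \eqref{geomT}. For Hermitian matrices over $\R$, $\mathbb C$, $\mathbb H$ we have $k=\frac12$, $1$, $2$ respectively. For $O(d)$ on $\R^d$ we have $n=1$ and $k=\frac{d-1}2$.

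\begin{definition}
A \emph{Schwartz wavelet} is a nonzero $\psi\in\mathcal S(\a)^W$ with $\Hk\psi(0)=0$. It is \emph{of Meyer type} if $\Hk\psi\in C_c^\infty(\a\setminus\{0\})$.
\end{definition}

We remove the weight by the unitary map $f\mapsto\sqrt\omega f$ onto $L^2(\a_+)$. The Hankel transform becomes the unitary operator
\[
\F u(\xi)=\int_{\a_+}u(x)\J(x,\xi)\,dx,\qquad \J(x,\xi)=c_k\sqrt{\omega(x)\omega(\xi)}\,J(x,-i\xi).
\]
For $W$-invariant $g$ and $x\in\a_+$ put
\[
g(P)=\F^{-1}g\,\F,\qquad L=|P|^2,\qquad a_{x,g}=\F^{-1}\bigl(g\,\J(x,\cdot)\bigr).
\]
If $g=\Hk\psi$, then $a_{x,g}$ corresponds to $c_k\sqrt{\omega(x)}\,T_x\psi$. By the Plancherel theorem,
\begin{equation}\label{repro}
\ip u{a_{x,g}}=(\overline g(P)u)(x),\qquad \ip{a_{x,g}}{a_{y,h}}=a_{x,g\overline h}(y).
\end{equation}

We shall use the following three known results, written in this notation.
\begin{enumerate}
\item[(F1)] If $g=\widehat\theta$ with $\theta\in C_c^\infty(\a)^W$ supported in the ball $B(0,R)$, then $\Hk^{-1}g$ is smooth and supported in $B(0,R)$ (the Paley--Wiener theorem \cite{dJ06}). Moreover, $a_{x,g}$ vanishes on $\a_+\setminus B(x,R)$ (the support theorem of \cite{DH19}).
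\item[(F2)] The kernel of $e^{-sL}$ on $\a_+\times\a_+$ is bounded by $Cs^{-n/2}e^{-c|x-y|^2/s}$. This is the Gaussian bound of \cite{ADH19}, combined with $\int_{B(x,R)}\omega\ge cR^n\omega(x)$.
\item[(F3)] There are constants $v_w$, not all zero, such that for each $y\in\a_+$,
\[
\J(ty,\xi)=\sum_{w\in W}v_we^{-it\ip{wy}\xi}+o(1)\qquad(t\to\infty)
\]
locally uniformly in $\xi\in\a_+$ (\cite{RdJ02}, Cor. 1).
\end{enumerate}

On $\a_+$ we have, in the sense of distributions,
\[
L=-\Delta+\sum_{\alpha\in\Sigma_+}\frac{k_\alpha(k_\alpha-1)|\alpha|^2}{\ip\alpha x^2}.
\]
Fix an integer $M$ with $2M>\frac n2+1$. If $B(x,2\delta)\subset\a_+$, interior elliptic regularity gives
\begin{equation}\label{elliptic}
\|u\|_{C^1(B(x,\delta/2))}\le C_\delta\sum_{l=0}^M\|L^lu\|_{L^2(B(x,\delta))},
\end{equation}
with $C_\delta$ independent of $x$. We call a set $X\subset\a_+$ \emph{separated} if its points keep a fixed positive distance from each other and from the walls. Examples are the sets $(\rho+\Lambda)\cap\a_+$ with $\rho\in\a$. For such $X$ we square \eqref{elliptic}, sum over $X$ and dualize by \eqref{repro}. This gives
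\begin{equation}\label{sampling}
\|u\|_{\ell^2(X)}\le C\|(1+L)^Mu\|,\qquad
\Bigl\|\sum_{x\in X}c_xa_{x,g}\Bigr\|\le C\|c\|_{\ell^2}\sup_\xi\,(1+|\xi|)^{2M}|g(\xi)| .
\end{equation}

The \emph{synthesis operator} of a family $(u_\lambda)$ is $S\colon c\mapsto\sum c_\lambda u_\lambda$. The boldface letter $\mathbf S$ denotes the synthesis operator of all dilates $(D^ju_\lambda)_{j\in\Z,\lambda}$. These form a Riesz basis if and only if $\mathbf S$ is bounded and invertible. Let $Q_l$ be the spectral projection onto $2^l\le|P|<2^{l+1}$, and put $\LP S=\sum_l\|Q_lS\|$. Since $D^jQ_l=Q_{l+j}D^j$,
\begin{equation}\label{LP}
\|\mathbf S\|\le\LP S,\qquad \|\widetilde S^*D^jS\|\le\sum_l\|Q_{l+j}\widetilde S\|\,\|Q_lS\|.
\end{equation}
By \eqref{sampling}, the synthesis operator $A_g$ of $(a_{x,g})_{x\in X}$ satisfies
\begin{equation}\label{atomLP}
\|Q_lA_g\|\le C\,2^{-|l|}\|g\|_*,\qquad \|g\|_*=\sup_{\xi\ne0}\,\bigl(|\xi|^{-1}+|\xi|^{2M+1}\bigr)|g(\xi)|.
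\end{equation}
It will be important that this bound involves no derivatives of $g$. Let $\G$ be the closure of $C_c^\infty(\a\setminus\{0\})^W$ in the norm $\|\cdot\|_*$. As $C_c^\infty$ is dense in $\mathcal S$, the space
\[
\G_c=\{|\xi|^2\widehat\theta:\ \theta\in C_c^\infty(\a)^W\}
\]
is dense in $\G$.

For $I\subseteq\Pi$ let $\Sigma_I$ be the subsystem generated by $I$, with reflection group $W_I$ and chamber
\[
C_I=\{x\in\a:\ip\alpha x>0\text{ for all }\alpha\in I\}\supseteq\a_+ .
\]
Everything above applies to $\Sigma_I$, and we mark the resulting objects by the index $I$. Write $x=x'+x''$ with $x'\in\a'=\operatorname{span}I$ and $x''\in\a''=I^\perp$, and put $\Lambda_I=\Lambda\cap\a''$. As $x''$ is the average of the orbit $W_Ix$, both $|W|\lambda'$ and $|W|\lambda''$ lie in $\Lambda$ when $\lambda\in\Lambda$. In the variable $x''$, $\F_I$ is the unitary Fourier transform. With $\sh_zu=u(\cdot-z)$ we therefore have $a^I_{x+z,g}=\sh_za^I_{x,g}$ for $z\in\a''$, and $a^\emptyset_{x,g}=\sh_xg^\vee$.

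\begin{lemma}\label{lem:limit}
Let $g\in\mathcal S(\a)^W$ and $x_m\to x\in C_I$. Let $z_m\in\a''$ satisfy $\ip\alpha{z_m}\to\infty$ for all $\alpha\in\Pi\setminus I$. Then, with functions on $\a_+$ extended by zero,
\[
\sh_{-z_m}\,a_{x_m+z_m,g}\longrightarrow a^I_{x,g}\quad\text{in }L^2(C_I).
\]
\end{lemma}

\begin{proof}
We first work on all of $L^2(\a)$. Conjugated by $\sqrt\omega$, the Dunkl operators read
\[
\mathcal T_\eta=\partial_\eta-\sum_{\alpha\in\Sigma_+}k_\alpha\frac{\ip\alpha\eta}{\ip\alpha x}\,\sigma_\alpha .
\]
The Dunkl transform shows that they are essentially skew-adjoint on $\sqrt\omega\,C_c^\infty(\a)$, and that $g(P)$ is the restriction to invariant functions of $\int g^\vee(\eta)\exp(-\mathcal T_\eta)\,d\eta$. We denote this operator by $g(P)$ too. If $\varphi\in\sqrt{\omega_I}\,C_c^\infty(\a)$, then $\sh_{z_m}\varphi\in\sqrt\omega\,C_c^\infty(\a)$ for large $m$. Each root $\alpha\in\Sigma_+\setminus\Sigma_I$ contributes $O(1/\ip\alpha{z_m})$ to $\mathcal T_\eta\sh_{z_m}\varphi$, so $\sh_{-z_m}\mathcal T_\eta\sh_{z_m}\varphi\to\mathcal T^I_\eta\varphi$ in $L^2(\a)$. By the Trotter--Kato theorem the unitary groups converge strongly. Hence $\sh_{-z_m}g(P)\sh_{z_m}\to g(P_I)$ strongly on $L^2(\a)$.

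Now let $u\in L^2(C_I)$ have bounded support, and let $\widetilde u$ be its $W_I$-invariant extension. For large $m$ the function $u_m=\sh_{z_m}u$ lies in $L^2(\a_+)$, and its invariant extension is $\sum_{w\in W/W_I}w\,\sh_{z_m}\widetilde u$. Since $g(P)$ commutes with $W$,
\[
g(P)u_m=\sum_{w\in W/W_I}w\,\sh_{z_m}g(P_I)\widetilde u+o(1)\quad\text{in }L^2(\a).
\]
For $w\notin W_I$ the distance from $wz_m$ to $\a_+$ tends to infinity, so these terms tend to zero in $L^2(\a_+)$. Thus $\sh_{-z_m}g(P)u_m\to g(P_I)u$ in $L^2(C_I)$. By \eqref{elliptic} these functions are locally equicontinuous, so they also converge locally uniformly.

We apply this to $\overline g$ and use \eqref{repro}. It follows that the bounded sequence $\sh_{-z_m}a_{x_m+z_m,g}$ converges weakly to $a^I_{x,g}$. By \eqref{elliptic} it again converges locally uniformly. The same holds for $|g|^2$ in place of $g$, and $\|a_{y,g}\|^2=a_{y,|g|^2}(y)$. So the norms converge as well.
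\end{proof}

\section{A Euclidean Reference Basis}\label{sec:ref}

We need a classical wavelet basis whose generator is $W$-invariant. The polyharmonic wavelets provide one (cf. \cite{MRU91, KUW13}), and we include the short argument. Passing to a smooth compactly supported generator by perturbation is a familiar device, cf. \cite{GZ97}.

\begin{proposition}\label{prop:euclid}
There is $\theta\in C_c^\infty(\a)^W$ such that, with $\beta=\Delta\theta$, the functions $D^j\sh_\lambda\beta$ for $j\in\Z$ and $\lambda\in\Lambda\setminus2\Lambda$ form a Riesz basis of $L^2(\a)$.
\end{proposition}

\begin{proof}
Let $\Lambda^*=\{q:\ip q\Lambda\subseteq2\pi\Z\}$, $m=M+1$ and $\Omega(\xi)=\sum_{q\in\Lambda^*}|\xi+q|^{-4m}$. The function $1/\Omega$ is continuous, $W$-invariant and periodic, and it vanishes exactly on $\Lambda^*$. Let $V_j$ be the closed space of all $f\in L^2(\a)$ for which $|\xi|^{2m}\widehat f$ is $2^j\Lambda^*$-periodic. Then $V_j=D^jV_0\subset V_{j+1}$. The intersection of these spaces is trivial, because $|\xi|^{-2m}\notin L^2$. If $\widehat f$ has compact support and $j$ is large, the projection of $f$ onto $V_j$ has squared norm
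\[
(2\pi)^{-n}\int|\widehat f(\xi)|^2\,\frac{|2^{-j}\xi|^{-4m}}{\Omega(2^{-j}\xi)}\,d\xi ,
\]
which tends to $\|f\|^2$. So the union of the $V_j$ is dense.

Put $\widehat\beta_0=|\xi|^{-2m}/\Omega$. The elements of $V_0$ are given by $\widehat f=p\,\widehat\beta_0$ with $\Lambda^*$-periodic $p$, and $\|f\|^2=(2\pi)^{-n}\int_{\a/\Lambda^*}|p|^2/\Omega$. Periodization shows that $f\perp V_{-1}$ if and only if
\begin{equation}\label{alias}
\sum_{q\in\frac12\Lambda^*/\Lambda^*}p(\xi+q)=0\quad\text{a.e.}
\end{equation}
At most one of the points $\xi+q$ is close to $\Lambda^*$, and \eqref{alias} bounds $p$ at this point by its values at the others. Under \eqref{alias}, the integrals of $|p|^2/\Omega$ and $|p|^2$ are therefore comparable. Moreover, \eqref{alias} says that the Fourier coefficients of $p$ vanish on $2\Lambda$. Hence $(\sh_\lambda\beta_0)_{\lambda\in\Lambda\setminus2\Lambda}$ is a Riesz basis of $V_0\ominus V_{-1}$, and its dilates form a Riesz basis of $L^2(\a)$.

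Finally $|\widehat\beta_0|\le C\min(|\xi|^{2m},|\xi|^{-2m})$, so $\widehat\beta_0\in\G$. By \eqref{LP} and \eqref{atomLP} for the empty root system, we may replace $\widehat\beta_0$ by a nearby element of $\G_c$.
\end{proof}

We fix this $\beta$ and put
\[
b_\lambda=\sum_{w\in W}\sh_{w\lambda}\beta\quad(\lambda\in\Lambda\cap\overline{\a_+}),\qquad Y=(\Lambda\setminus2\Lambda)\cap\overline{\a_+}.
\]
Let $B$ be the synthesis operator of $(b_\lambda)_{\lambda\in Y}$ in $L^2(\a_+)$. The isomorphism given by Proposition \ref{prop:euclid} is $W$-equivariant. Restricting it to invariant elements, we see that $\mathbf B$ is invertible. The $b_\lambda$ do not depend on $k$, but they are still localized in the spectrum of $L$.

\begin{lemma}\label{lem:refLP}
The synthesis operator $S$ of any subfamily of $(b_\lambda)_{\lambda\in\Lambda\cap\overline{\a_+}}$ satisfies $\|Q_lS\|\le C\,2^{-|l|/4}$.
\end{lemma}

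\begin{proof}
Let $c$ be a finite sequence of norm one. Then $f=Sc=\Delta u$ with $u=\sum_{\lambda,w}c_\lambda\sh_{w\lambda}\theta$, and each derivative of $u$ is bounded in $L^2$ independently of $c$. Choose a smooth even function $\chi\colon\R\to[0,1]$ which vanishes on $[-1,1]$ and equals $1$ outside $[-2,2]$. Put
\[
\chi_\delta(x)=\prod_{\alpha\in\Sigma_+}\chi(\ip\alpha x/\delta),\qquad N_\delta=\{\chi_\delta\ne1\},\qquad\delta=2^{-l/2}.
\]
On the support of $\chi_\delta$ the potential in $L$ is $O(\delta^{-2})$.

If $l\ge0$, then $\|(1-\chi_\delta)f\|\le C\delta^{1/2}$, because the $b_\lambda$ are uniformly bounded and their supports have bounded overlap and meet $N_\delta$ in sets of measure $O(\delta)$. Also $\|L(\chi_\delta f)\|\le C\delta^{-2}$. Hence $\|Q_lf\|\le C(\delta^{1/2}+4^{-l}\delta^{-2})\le C2^{-l/4}$.

If $l<0$, the product rule gives
\[
f=-L(\chi_\delta u)+(1-\chi_\delta)f+O(\delta^{-1})\quad\text{in }L^2(\a_+).
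\]
The first term contributes $O(4^l)$ to $\|Q_lf\|$. For the second, (F2) and Schur's test with $s=4^{-l}$ give
\[
\|Q_l1_{N_\delta}\|\le e^4\|e^{-sL}1_{N_\delta}\|\le C(\delta/\sqrt s)^{1/2}=C\,2^{l/4}.\qedhere
\]
\end{proof}

\section{Construction of Radial Wavelet Bases}\label{sec:constr}

We shall exchange the $b_\lambda$ for generalized translates, one coset of a sublattice at a time. Fix $I\subseteq\Pi$, and let $W^\perp$ be the group of all $w\in W$ which fix $\a'$ pointwise. For $\mu\in\Lambda\cap\overline{C_I}$ let $b^I_\mu=\sum_{w\in W_I}\sh_{w\mu}\beta$, and let $B_I$ be the synthesis operator of all these functions in $L^2(C_I)$. Lemma \ref{lem:refLP}, applied to $\Sigma_I$, gives $\LP{B_I}<\infty$. For operators into $L^2(C_I)$, this norm is always formed with $P_I$.

For $u\in L^2(C_I)$ we write $[u]$ for the synthesis operator of $(\sh_zu)_{z\in\Lambda_I}$. The exponentials with frequencies in a lattice satisfy Bessel's inequality, up to a constant, on every bounded set. So if $\F_Iu$ is supported in a fixed ball, then
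\begin{equation}\label{fibre}
\|[u]\|^2\le C\sup_{\xi''\in\a''}\int_{C_I\cap\a'}|\F_Iu(\xi'+\xi'')|^2\,d\xi'.
\end{equation}

\begin{lemma}\label{lem:approx}
Let $\mu\in\Lambda\cap\overline{C_I}$ and $\varepsilon>0$. There is $h\in C_c(\a\setminus\{0\})$, invariant under $W_I$ and $W^\perp$ and vanishing near the walls of $\Sigma_I$, such that
\[
\widetilde b_\mu=\F_I^{-1}\bigl(e^{-i\ip{\mu''}\cdot}h\bigr)\quad\text{satisfies}\quad\LP{[b^I_\mu-\widetilde b_\mu]}<\varepsilon .
\]
\end{lemma}

\begin{proof}
We have $\F_Ib_\mu^I=e^{-i\ip{\mu''}\cdot}h_0$ with $h_0=\F_I\sum_{w\in W_I}\sh_{w\mu'}\beta$. This function is continuous. It is $W^\perp$-invariant, because $\beta$ is and $W^\perp$ acts only on $\a''$. Multiply $h_0$ by a rotation invariant cutoff in $C_c(\a\setminus\{0\})$ which equals $1$ on a large annulus. The error is small, since $\LP{[b^I_\mu]}<\infty$. Then multiply by the function $\chi_\delta$ belonging to $\Sigma_I$. This second error involves only finitely many $Q_l$, and by \eqref{fibre} it tends to zero with $\delta$.
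\end{proof}

Now fix $\lambda_0\in Y$ as well, and put
\[
Y_N=\{\lambda\in Y\cap(\lambda_0+\Lambda_I):\ \ip\alpha\lambda\ge N\text{ for all }\alpha\in\Pi\setminus I\}.
\]
On sequences indexed by lattice points $\mu$, or by pairs $(j,\mu)$, let $\one_R$ be the projection onto the coordinates with $|\mu'|\le R$. The following proposition is the key step. It says that the $b_\lambda$ with $\lambda\in Y_N$ can be imitated by generalized translates, up to an error which is bounded overall and small near $\a''$.

\begin{proposition}\label{prop:key}
For every $\varepsilon>0$ there is a constant $C_\varepsilon$ with the following property. For every $R>0$ there are $g\in\G_c$, $\nu\in\Lambda$ and $N>0$ such that $Y_N+\nu\subset\a_+$, and the synthesis operator $U$ of $(a_{\lambda+\nu,g}-b_\lambda)_{\lambda\in Y_N}$ satisfies
\[
\|\mathbf U\|\le C_\varepsilon,\qquad\|\one_R\mathbf B^*\mathbf U\|\le\varepsilon .
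\]
\end{proposition}

\begin{proof}
\emph{Step 1: The wavelet.} Choose $h$ and $\widetilde b=\widetilde b_{\lambda_0}$ by Lemma \ref{lem:approx}. In view of \eqref{LP} we can achieve
\begin{equation}\label{step1}
\sum_{j\in\Z}\|B_I^*D^j[\widetilde b-b^I_{\lambda_0}]\|<\varepsilon/2 .
\end{equation}
Each $w\notin W^\perp$ fixes only a proper subspace of $\a'$. So there is a point $y\in C_I$ in the coset $\lambda_0'+(\Lambda\cap\a')$ whose stabilizer in $W$ is exactly $W^\perp$. For $t\in1+|W|\N$, the point
\[
x_t=\lambda_0''+ty
\]
lies in $\Lambda\cap C_I$. Let $(v_u)_{u\in W_I}$ be the constants from (F3) for $\Sigma_I$. Define $H\in C_c(\a\setminus\{0\})$ by
\[
H=\frac{\overline{v_u}}{\sum_{w\in W_I}|v_w|^2}\,h\quad\text{on }u^{-1}C_I\qquad(u\in W_I).
\]
This function is $W^\perp$-invariant, so we may put
\[
g_t(\xi)=\sum_{w\in W/W^\perp}H(w^{-1}\xi)\,e^{it\ip{wy}\xi}.
\]
Then $g_t$ is $W$-invariant and belongs to $\G$, and $\|g_t\|_*\le|W|\,\|H\|_*$ for all $t$.

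We shall choose $g$ with $\|g-g_t\|_*\le1$ for some $t$. By \eqref{atomLP} and Lemma \ref{lem:refLP} we then have $\|Q_lU\|\le C2^{-|l|/4}$, where $C$ depends on $h$ but not on $R,t,g,\nu,N$. By \eqref{LP}, this gives the constant $C_\varepsilon$. It also gives a number $j_0$, independent of $R,t,g,\nu,N$, with $\sum_{|j|>j_0}\|B^*D^jU\|<\varepsilon/2$. The operator $\mathbf B^*\mathbf U$ is a block Toeplitz matrix with blocks $B^*D^jU$. It therefore remains to achieve
\begin{equation}\label{goal}
\sum_{|j|\le j_0}\|\one_RB^*D^jU\|<\varepsilon/2 .
\end{equation}

\emph{Step 2: The estimate for $\Sigma_I$.} Put $f_t=a^I_{x_t,g_t}-\widetilde b$. We claim that for fixed $j$ and $R$,
\begin{equation}\label{step2}
\|\one_RB_I^*D^j[f_t]\|\to0\qquad(t\to\infty).
\end{equation}
The points $\mu\in\Lambda\cap\overline{C_I}$ with $|\mu'|\le R$ make up finitely many cosets of $\Lambda_I$. Further, $\|[f_t]\|$ is bounded in $t$ by \eqref{sampling}. By Lemma \ref{lem:approx} it thus suffices to show $\|[\varphi]^*D^j[f_t]\|\to0$ when $\F_I\varphi\in C_c(C_I)$.

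By (F3), locally uniformly in $\xi\in C_I$,
\[
e^{i\ip{\lambda_0''}\xi}\,\F_If_t(\xi)=\sum_{u\in W_I}\ \sum_{w\in W/W^\perp}v_uH(w^{-1}\xi)\,e^{it\ip{wy-uy}\xi}-h(\xi)+o(1).
\]
The terms with $w\in uW^\perp$ add up to $h(\xi)$. In every other term $wy\ne uy$. As $uy\in\a'$ and $|wy|=|uy|$, we then even have $(wy-uy)'\ne0$. So all remaining terms oscillate in the variable $\xi'$. The Riemann--Lebesgue lemma holds uniformly on compact subsets of $L^1(\a')$. Hence the functions
\[
\Phi_t(\xi'')=\int_{C_I\cap\a'}\F_I(D^jf_t)(\xi'+\xi'')\,\overline{\F_I\varphi(\xi'+\xi'')}\,d\xi'
\]
tend to zero uniformly. They are supported in a fixed compact set. The entries of $[\varphi]^*D^j[f_t]$ are $\int\Phi_t(\xi'')e^{i\ip{\widetilde z-2^{-j}z}{\xi''}}d\xi''$ with $z,\widetilde z\in\Lambda_I$. As in \eqref{fibre}, the norm of this matrix is at most $C\sup|\Phi_t|$. This proves \eqref{step2}.

By \eqref{step1} and \eqref{step2} we can fix a large $t$, and then by \eqref{sampling} an element $g\in\G_c$ close to $g_t$, such that
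\begin{equation}\label{model}
\sum_{|j|\le j_0}\|\one_RB_I^*D^j[a^I_{x_t,g}-b^I_{\lambda_0}]\|<\varepsilon/2 .
\end{equation}
We put $\nu=x_t-\lambda_0$. Then $Y_N+\nu\subset\a_+$ for large $N$.

\emph{Step 3: Return to $\Sigma$.} For $|j|\le j_0$, $\lambda=\lambda_0+z\in Y_N$ and $\mu\in Y$ with $|\mu'|\le R$ we compare the numbers
\[
\ip{a_{\lambda+\nu,g}-b_\lambda}{D^{-j}b_\mu}\qquad\text{and}\qquad\ip{a^I_{\lambda+\nu,g}-b^I_\lambda}{D^{-j}b^I_\mu}.
\]
The first are the entries of the matrices in \eqref{goal}, and the second form submatrices of those in \eqref{model}. By (F1), both vanish unless $|2^jμ-\lambda|\le C$, with $C$ independent of $N$. So each row and each column has a bounded number of nonzero entries. For these entries and large $N$, the functions $b_\lambda$ and $b_\mu$ on $\a_+$, extended by zero, agree with $b^I_\lambda$ and $b^I_\mu$ on $C_I$. By Lemma \ref{lem:limit},
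\[
\sup_{\lambda\in Y_N}\|a_{\lambda+\nu,g}-a^I_{\lambda+\nu,g}\|_{L^2(C_I)}\to0\qquad(N\to\infty).
\]
Thus the difference of the two matrices tends to zero in operator norm, and \eqref{goal} holds for large $N$.
\end{proof}

We call a family $(u_\lambda)_{\lambda\in Y}$ \emph{admissible} if its dilates form a Riesz basis of $L^2(\a_+)$ and each $u_\lambda$ is either $b_\lambda$ or $a_{\lambda+\nu,g}$, where $\lambda+\nu\in\a_+$ and $(\nu,g)$ ranges over a finite subset of $\Lambda\times\G_c$.

\begin{proposition}\label{prop:exchange}
Let $(u_\lambda)$ be admissible, $I\subseteq\Pi$ and $\lambda_0\in Y$. Then there are $g,\nu,N$ such that the family stays admissible if all members $u_\lambda=b_\lambda$ with $\lambda\in Y_N$ are replaced by $a_{\lambda+\nu,g}$.
\end{proposition}

\begin{proof}
Let $\mathcal A$ be the set of bounded operators $G$ on $\ell^2(\Z\times Y)$ such that for each $R_0$,
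\[
\|\one_{R_0}G(1-\one_R)\|+\|(1-\one_R)G\one_{R_0}\|\to0\qquad(R\to\infty).
\]
It is closed under norm limits and adjoints. It is also closed under products, as one sees by inserting $\one_{R_1}+(1-\one_{R_1})$ between the factors. So $\mathcal A$ is a unital $C^*$-algebra, and it contains the inverse of each of its invertible elements.

Let $S$ be the synthesis operator of $(u_\lambda)$. We have $\sum_j\|B^*D^jS\|<\infty$ by \eqref{LP}, and the $(\mu,\lambda)$-entry of $B^*D^jS$ vanishes unless $|2^j\mu-\lambda|\le C_j$. Hence $\mathbf B^*\mathbf S\in\mathcal A$, and so $G=(\mathbf B^*\mathbf S)^{-1}\in\mathcal A$. Put $\varepsilon=1/(2\|G\|)$ and $R_0=|\lambda_0'|$, and choose $R$ such that
\[
\|\one_{R_0}G(1-\one_R)\|\,\|\mathbf B\|\,C_\varepsilon<\tfrac12 .
\]
Take $g,\nu,N$ and $U$ from Proposition \ref{prop:key}. Let $\one_Z$ be the projection onto the coordinates $(j,\lambda)$ for which $u_\lambda$ is replaced, so that $\one_Z\le\one_{R_0}$. The dilates of the new family have the synthesis operator
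\[
\mathbf S+\mathbf U\one_Z=\mathbf S\,(1+G\mathbf B^*\mathbf U\one_Z).
\]
The last factor is block triangular with respect to $\one_Z$. Its diagonal blocks are the identity and $\one_Z+\one_ZG\mathbf B^*\mathbf U\one_Z$. It is therefore invertible, because
\[
\|\one_ZG\mathbf B^*\mathbf U\|\le\|\one_{R_0}G(1-\one_R)\|\,\|\mathbf B\|\,\|\mathbf U\|+\|G\|\,\|\one_R\mathbf B^*\mathbf U\|<1.\qedhere
\]
\end{proof}

\begin{theorem}\label{thm:main}
For every multiplicity $k\ge0$ there are wavelets $\psi^1,\dots,\psi^r\in C_c^\infty(\a)^W$ and sets $X_1,\dots,X_r\subseteq\Lambda\cap\a_+$ such that
\[
\bigl\{\sqrt{\omega(x)}\,D^jT_x\psi^i:\ j\in\Z,\ 1\le i\le r,\ x\in X_i\bigr\}
\]
is a Riesz basis of $L^2(\a_+,\omega)$. The same holds with wavelets of Meyer type in place of compactly supported ones.
\end{theorem}

\begin{proof}
We claim that, given an admissible family and a coset $\lambda_0+\Lambda_I$, finitely many applications of Proposition \ref{prop:exchange} remove all $b_\lambda$ with $\lambda$ in this coset. We use downward induction on $|I|$. For $I=\Pi$ one application suffices. For $I\ne\Pi$, one application leaves only those $\lambda$ with $0\le\ip\alpha\lambda<N$ for some $\alpha\in\Pi\setminus I$. Since $\ip\alpha\Lambda$ is discrete, they lie in finitely many cosets of the lattices $\Lambda_{I\cup\{\alpha\}}$. The induction hypothesis deals with these one after the other.

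Now apply the claim to $(b_\lambda)_{\lambda\in Y}$ and $I=\emptyset$. We obtain a Riesz basis $(D^ja_{x,g_i})$, $x\in X_i$, with finitely many $g_i\in\G_c$. By (F1), the wavelets $\psi^i=\Hk^{-1}g_i$ are smooth and compactly supported. By \eqref{LP} and \eqref{atomLP}, we still have a Riesz basis if the $g_i$ are replaced by nearby elements of $C_c^\infty(\a\setminus\{0\})^W$.
\end{proof}

Smooth $W$-invariant functions on $\a$ extend to smooth $K$-invariant functions on $\mathfrak p$, see \cite{Dad82}. This gives

\begin{corollary}
For every Cartan motion group $K\ltimes\mathfrak p$, the space $L^2(\mathfrak p)^K$ has a Riesz basis consisting of multiples of the functions \eqref{system}, with finitely many wavelets $\psi^i\in C_c^\infty(\mathfrak p)^K$. For real symmetric and for complex or quaternionic Hermitian matrices, the nodes may be taken to be spectra consisting of distinct integers.
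\end{corollary}

\section{Orthogonal Wavelet Bases}\label{sec:ortho}

We first compute how far a generalized translation is from an ordinary one. Given a root $\alpha$, we choose orthonormal coordinates with $x_1=\ip\alpha x/|\alpha|$. The operator
\[
\D h=\xi_1^{-1}\,\partial h/\partial\xi_1
\]
acts on Schwartz functions which are even in $\xi_1$, and
\begin{equation}\label{Dcheck}
\partial_1(\D h)^\vee(y)=y_1h^\vee(y).
\end{equation}

\begin{lemma}\label{lem:expansion}
Let $I=\{\alpha\}$, $\kappa=k_\alpha>0$ and $h\in\mathcal S(\a)^{W_I}$. If $x_1\to\infty$ while $y_1-x_1$ stays bounded and $y''-x''$ is fixed, then
\[
a^I_{x,h}(y)=h^\vee(y-x)+\frac{\kappa(\kappa-1)}{2x_1y_1}\,(\D h)^\vee(y-x)+O(x_1^{-4}).
\]
\end{lemma}

\begin{proof}
After a Fourier transform in $\xi''$ we may assume $n=1$. Write $\Hk^{-1}h(x)=f(x^2)$, so that $f$ is rapidly decreasing, and put $s=(y-x)^2$. By the product formula for Bessel functions (see \cite{RR05}, Sect. 2),
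\begin{align*}
a_{x,h}(y)&=c'(xy)^\kappa\int_0^\pi f(x^2+y^2-2xy\cos\vartheta)\sin^{2\kappa-1}\vartheta\,d\vartheta\\
&=c\int_0^{4xy}f(s+u)\,u^{\kappa-1}\Bigl(1-\frac u{4xy}\Bigr)^{\kappa-1}du
=F_0(s)-\frac{\kappa-1}{4xy}F_1(s)+O(x^{-4}).
\end{align*}
Here $c$ and $c'$ are constants and $F_l(s)=c\int_0^\infty f(s+u)u^{\kappa-1+l}du$. Lemma \ref{lem:limit} and \eqref{elliptic} identify the leading term as $F_0(z^2)=h^\vee(z)$. We have $F_1'=-\kappa F_0$, and $F_1$ vanishes at infinity. So \eqref{Dcheck} gives $F_1(z^2)=-2\kappa(\D h)^\vee(z)$.
\end{proof}

Suppose now that $\psi^1,\dots,\psi^r$ are Schwartz wavelets and that the $D^jT_x\psi^i$ with $j\in\Z$, $x\in X_i$ form an orthogonal basis. We normalize $g_i=\Hk\psi^i$ by $\|g_i^\vee\|_{L^2(\a)}=1$. For $\iota=(i,j)$ we put
\[
g_\iota=2^{-nj/2}g_i(2^{-j}\,\cdot),\qquad X_\iota=2^{-j}X_i,
\]
so that $D^ja_{x,g_i}=a_{2^{-j}x,g_\iota}$. Limits of sets are meant in the sense of local convergence of their counting measures.

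\begin{lemma}\label{lem:limitbasis}
Assume that each $X_i$ is separated, apart from a possible node at $0$. Let $\ip\alpha{z_m}\to\infty$ for all $\alpha\in\Pi$, and let $X_\iota-z_m\to X_\iota^\infty$ for all $\iota$. Then the functions $\sh_xg_\iota^\vee$, $x\in X^\infty_\iota$, form an orthonormal basis of $L^2(\a)$.
\end{lemma}

\begin{proof}
They are orthonormal by Lemma \ref{lem:limit}. Next, $\|a_{x,g_i}\|$ is bounded below on $X_i\setminus\{0\}$. Indeed, every sequence of such nodes has a subsequence of the form treated in Lemma \ref{lem:limit}, for some $I$. The limit $a^I_{x,g_i}$ is nonzero, because $J_I(x,\cdot)$ is analytic and not identically zero.

Let $\gamma\in C_c^\infty(\a\setminus\{0\})^W$, $y\in\a$ and $u_m=a_{y+z_m,\gamma}$. Parseval's identity reads
\[
\|u_m\|^2=\sum_\iota\sum_{x\in X_\iota\setminus\{0\}}\frac{|\ip{u_m}{a_{x,g_\iota}}|^2}{\|a_{x,g_\iota}\|^2}+o(1).
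\]
The term $o(1)$ accounts for the node $0$. It tends to zero by dominated convergence, since $u_m\to0$ weakly and $\F u_m$ is supported in a fixed annulus. By \eqref{atomLP}, the terms of scale $j$ add up to $O(4^{-|j|})$, uniformly in $m$. For fixed $\iota$, we have $\ip{u_m}{a_{x,g_\iota}}=a_{y+z_m,h}(x)$ with $h=\gamma\overline{g_\iota}$. Approximate $h$ in $\mathcal S$ by functions $\widehat\theta$ with $\theta\in C_c^\infty(\a)^W$. Then (F1) and \eqref{sampling} show that the sum over $|x-z_m|>R$ tends to zero as $R\to\infty$, uniformly in $m$. So we may pass to the limit termwise. By Lemma \ref{lem:limit} we obtain Parseval's identity for $\sh_y\gamma^\vee$, and these functions span a dense subspace of $L^2(\a)$.
\end{proof}

We denote the elements of such a limit basis by $e_a$. We write $x_a$ for the node of $e_a$, $j_a$ for its scale and $g_a$ for its function $g_\iota$. Matrix entries of an operator $G$ are $G_{ab}=\ip{Ge_b}{e_a}$. Put $p=-i\partial_1$ and $Ae_a=\sh_{x_a}(\D g_a)^\vee$. The correction term of Lemma \ref{lem:expansion} is described by the Hermitian matrix
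\begin{equation}\label{Gamma}
\Gamma_{ab}=\bigl(\D(g_b\overline{g_a})\bigr)^\vee(x_a-x_b)=\ip{Ae_b}{e_a}+\ip{e_b}{Ae_a}.
\end{equation}
Its diagonal entries $d_a=d_\iota=(2\pi)^{-n}\int\D|g_\iota|^2$ depend only on $\iota$. Note also that $p_{aa}=0$, because $|g_a|^2$ is even in $\xi_1$.

\begin{theorem}\label{thm:rigid}
Suppose that $k_\alpha\notin\{0,1\}$ for some root $\alpha$, and let $\psi^1,\dots,\psi^r$ be Schwartz wavelets. In each of the following cases, the functions $D^jT_x\psi^i$ with $j\in\Z$, $1\le i\le r$, $x\in X_i$ do not form an orthogonal basis of $L^2(\a_+,\omega)$:
\begin{enumerate}
\item The $\psi^i$ are of Meyer type, and $X_i\subseteq(\rho_i+\Lambda)\cap\a_+$ with arbitrary $\rho_i\in\a$.
\item $n=1$, and the $X_i$ are arbitrary subsets of $[0,\infty)$.
\end{enumerate}
\end{theorem}

In both proofs we assume that there is such a basis. We may take $\alpha$ simple, and we put $\kappa=k_\alpha$.

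\begin{proof}[Proof in case (1)]
Let $I=\{\alpha\}$. Choose $z_m\in2^m\Lambda_I$ as in Lemma \ref{lem:limit}. For large $m$ the sets $X_\iota-z_m$ lie in the fixed discrete set $2^{-j}(\rho_i+\Lambda)\cap C_I$. Along a subsequence they converge to sets $\widetilde X_\iota$, for all $\iota$. By Lemma \ref{lem:limit}, the functions $a^I_{x,g_\iota}$ with $x\in\widetilde X_\iota$ are mutually orthogonal. In the same way we choose $\widetilde z_l\in2^l\Lambda$ with $\ip\alpha{\widetilde z_l}\to\infty$ such that $\widetilde X_\iota-\widetilde z_l\to X^\infty_\iota$. If $m(l)$ grows fast enough, then Lemma \ref{lem:limitbasis} applies to the sequence $z_{m(l)}+\widetilde z_l$, with the same limit sets. We obtain an orthonormal basis $(e_a)$. For $a\ne b$ and large $l$, the functions $a^I_{x_a+\widetilde z_l,g_a}$ and $a^I_{x_b+\widetilde z_l,g_b}$ are orthogonal. Since $\kappa(\kappa-1)\ne0$, \eqref{repro} and Lemma \ref{lem:expansion} give $\Gamma_{ab}=0$. So $\Gamma=A+A^*$ is diagonal.

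Let $q$ be multiplication by $y_1$, and let $q_0e_a=x_{a,1}e_a$. The wavelets are of Meyer type, so the matrices of $p$, $q$ and $A$ only connect scales at a bounded distance, and they decay rapidly in $x_a-x_b$. All operators below therefore act on the space of sums $\sum c_ae_a$ over finitely many scales with rapidly decreasing coefficients. By \eqref{Dcheck} we have $pA=-i(q-q_0)$. Hence
\begin{equation}\label{commutator}
p\,\Gamma p=i[p,q-q_0]=1+i[q_0,p].
\end{equation}
Taking diagonal entries gives
\begin{equation}\label{diag}
\sum_cd_c|p_{ac}|^2=1\quad\text{for all }a.
\end{equation}

As $q_0$ commutes with $\Gamma$, identity \eqref{commutator} says that $p(t)=e^{itq_0}pe^{-itq_0}$ solves the Riccati equation $p'(t)=p(t)\Gamma p(t)-1$. We solve it with the diagonal operators $\mathsf C(t)=\cosh(t\sqrt\Gamma)$ and $\mathsf S(t)=\sinh(t\sqrt\Gamma)/\sqrt\Gamma$, which are entire functions of $\Gamma$. The operator
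\[
Z(t)=p(t)\bigl(\mathsf C(t)-\Gamma\mathsf S(t)p\bigr)-\bigl(\mathsf C(t)p-\mathsf S(t)\bigr)
\]
satisfies $Z(0)=0$ and $Z'(t)=p(t)\Gamma Z(t)$. The vector $Z(t)e_a$ involves a fixed finite set of scales, on which $p(t)\Gamma$ is uniformly bounded. So $Z(t)e_a=0$ by Gronwall's lemma. As $p_{aa}=0$, the equation $Z(t)_{aa}=0$ reads
\[
\sum_dd\,\varphi_d(t)\,\frac{\sinh(t\sqrt d)}{\sqrt d}=\frac{\sinh(t\sqrt{d_a})}{\sqrt{d_a}},\qquad
\varphi_d(t)=\sum_{c:\,d_c=d}|p_{ac}|^2e^{it(x_{a,1}-x_{c,1})}.
\]
Only finitely many real numbers $d$ occur, and the terms belonging to values $d\le0$ are $O(t)$ as $t\to\infty$. The $\varphi_d$ are almost periodic, and an almost periodic function which tends to zero vanishes. We compare growth rates, starting with the largest, and find
\[
d\,\varphi_d(t)=\delta_{d,d_a}\quad\text{for all }d>0\text{ and all }t.
\]
By \eqref{diag}, $\varphi_d(0)>0$ for some $d>0$. Hence $d_a>0$, and this holds for every $a$. It follows that $p_{ac}\ne0$ only if $d_c=d_a$ and $x_{c,1}=x_{a,1}$. Thus $p$ commutes with $\Gamma$ and $q_0$, and \eqref{commutator} gives $d_ap^2e_a=e_a$. This is impossible, because $p^2$ has no eigenvectors in $L^2(\a)$.
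\end{proof}

In case (2) the nodes can move to compensate for the correction term. We show that different scales would have to move in incompatible ways.

\begin{proof}[Proof in case (2)]
The normalized inner product of $T_x\psi^i$ and $T_y\psi^i$ tends to $1$ as $|x-y|\to0$. For bounded $x$ this holds by continuity, and for $x\to\infty$ by Lemma \ref{lem:limit}. So the sets $X_i\setminus\{0\}$ are separated. For a suitable sequence $z_m\to\infty$, Lemma \ref{lem:limitbasis} gives an orthonormal basis $(e_a)$ of $L^2(\R)$.

\emph{Step 1: Preliminaries.} The $g_i$ are even and vanish at $0$, so they vanish there to second order. Put $\widetilde g_\iota=\D g_\iota-\frac12d_\iota g_\iota$. Then $\|\widetilde g_\iota\|_2\le C4^{-j}$. On each compact subset of $(0,\infty)$, and for every $N$,
\begin{equation}\label{local}
\|g_\iota\|_{C^2}+\|\widetilde g_\iota\|_{C^2}\le C_N\min(2^{-5j/2},2^{Nj}).
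\end{equation}
Choose a sequence $R\to\infty$ along which all densities $\nu_\iota=\lim\frac1{2R}\#(X_\iota^\infty\cap[-R,R])$ exist. They satisfy $\nu_\iota\le C2^j$. For $\gamma\in C_c^\infty(0,\infty)$, average Parseval's identity for $\sh_y\gamma^\vee$ over $|y|\le R$. By \eqref{local} we may pass to the limit, which gives $\int|\gamma|^2=\sum_\iota\nu_\iota\int|\gamma g_\iota|^2$. Therefore
\begin{equation}\label{calderon}
\sum_\iota\nu_\iota|g_\iota(\xi)|^2=1\qquad(\xi>0).
\end{equation}

The usual estimate for functions with two vanishing moments is
\[
|\ip{\sh_ye_a}{e_c}|\le C\,2^{-5|j_a-j_c|/2}\bigl(1+2^{\min(j_a,j_c)}|x_a+y-x_c|\bigr)^{-2}.
\]
Since $e^{itp}=\sh_{-t}$, it implies that for each $a$,
\begin{equation}\label{ell1}
\sup_t\sum_c\,(2^{j_c}+4^{-j_c})\,|\ip{e^{itp}e_a}{e_c}|<\infty .
\end{equation}
In particular the expansion of $e^{itp}e_a$ converges absolutely in the graph norm of $p$. Let $(\varepsilon_c)$ be a bounded real sequence and $\varepsilon$ the corresponding diagonal operator. Differentiating $\ip{\varepsilon e^{itp}e_a}{e^{i(t-s)p}e_b}$ in $t$ and integrating over $[0,s]$, we get
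\begin{equation}\label{duhamel}
(\varepsilon_b-\varepsilon_a)\ip{e^{isp}e_a}{e_b}=\int_0^s\sum_{c,c'}ip_{c'c}(\varepsilon_{c'}-\varepsilon_c)\ip{e^{itp}e_a}{e_c}\ip{e_{c'}}{e^{i(t-s)p}e_b}\,dt .
\end{equation}

\emph{Step 2: Displacements of the nodes.} Join $a$ and $b$ by an edge if $p_{ab}\ne0$. We claim that this graph is connected. Apply \eqref{duhamel} to the indicator function of a component. If $a$ and $b$ lie in different components, then $\ip{e^{isp}e_a}{e_b}=0$ for all $s$, and so $g_a\overline{g_b}=0$. The sets $\{\xi>0:g_a(\xi)\ne0\}$ are open and nonempty, and they cover the connected set $(0,\infty)$ by \eqref{calderon}. This proves the claim.

For each $a$ and large $m$ there is a node $x_a^m$ of the original basis, with the same $\iota$, such that $x_a^m-z_m\to x_a$. Define real numbers $\varepsilon_a^m$ by
\[
x_a^m=z_m+x_a+\frac{\kappa(\kappa-1)}{2z_m^2}\,\varepsilon_a^m .
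\]
Let $a\ne b$ and $h=g_b\overline{g_a}$. At the point $x_a-x_b$, the function $h^\vee$ vanishes and has derivative $ip_{ab}$. Orthogonality and Lemma \ref{lem:expansion} thus give
\[
\bigl(ip_{ab}+o(1)\bigr)(\varepsilon_a^m-\varepsilon_b^m)+\Gamma_{ab}=o(1).
\]
So $\varepsilon_a^m-\varepsilon_b^m$ converges along each edge, and by connectedness for all $a,b$. We obtain real numbers $\varepsilon_a$, possibly unbounded, such that
\begin{equation}\label{gradient}
\Gamma_{ab}-d_a\delta_{ab}=-ip_{ab}(\varepsilon_a-\varepsilon_b)\quad\text{for all }a,b.
\end{equation}

Put $u_c=Ae_c-\frac12d_ce_c$ and $\Theta_c=\ip\cdot{e_c}u_c+\ip\cdot{u_c}e_c$. By \eqref{Gamma}, the left side of \eqref{gradient} equals $\ip{u_b}{e_a}+\ip{e_b}{u_a}$. Apply \eqref{duhamel} with $b=a$ to the sequence $(\varepsilon_c)$ truncated at $\pm N$, and let $N\to\infty$. Truncation does not increase differences. For translates $v,w$ of $e_a$, the Cauchy--Schwarz inequality in $c'$ gives
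\[
\sum_{c,c'}|\ip{u_c}{e_{c'}}\ip v{e_c}\ip{e_{c'}}w|\le\sum_c\|u_c\|\,|\ip v{e_c}|,
\]
which is uniformly bounded by \eqref{ell1}. The other half of the sum is bounded in the same way. By dominated convergence,
\begin{equation}\label{rows}
\sum_c\int_0^s\ip{e^{i(s-t)p}\Theta_ce^{itp}e_a}{e_a}\,dt=0\quad\text{for all }a\text{ and }s.
\end{equation}
The same expression with absolute values inside is $O(|s|)$ for fixed $a$.

\emph{Step 3: Double counting.} Let $f\in C_c^\infty(0,\infty)$, and put
\[
\Theta_c^f=\frac i{2\pi}\int_\R\widehat f(s)\int_0^se^{i(s-t)p}\Theta_ce^{itp}\,dt\,ds,\qquad\Phi_{ac}=\ip{\Theta^f_ce_a}{e_a}.
\]
By \eqref{rows}, all row sums $\sum_c\Phi_{ac}$ vanish. On the Fourier side, $\Theta_c^f$ has the kernel
\[
\frac1{2\pi}\,\frac{f(\xi)-f(\eta)}{\xi-\eta}\,\Bigl(\widetilde g_c(\xi)\overline{g_c(\eta)}+g_c(\xi)\overline{\widetilde g_c(\eta)}\Bigr)e^{-ix_c(\xi-\eta)}.
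\]
This is a Schwartz function, so $\Theta_c^f$ is of trace class. The column sums are
\[
\sum_a\Phi_{ac}=\operatorname{tr}\Theta_c^f=\frac1{2\pi}\int f'\,\bigl(\D|g_c|^2-d_c|g_c|^2\bigr)\,d\xi .
\]
The divided difference of $f$ is a sum of two smooth functions with bounded derivatives, one of which confines $\xi$ and the other $\eta$ to a compact subset of $(0,\infty)$. In the integral for $\Phi_{ac}$ we integrate by parts twice in the confined variable and use the Cauchy--Schwarz inequality in the other. With \eqref{local} this yields
\[
|\Phi_{ac}|\le C\,2^{-5|j_a|/2}\,2^{-5|j_c|/2}\,(1+|x_a-x_c|)^{-2}.
\]
An interval of length one contains $O(1+2^j)$ nodes of scale $j$. So the sum of the columns with $|x_c|\le R$ differs from the sum of the rows with $|x_a|\le R$ by $O(\log R)$. We divide by $2R$ and let $R\to\infty$ to get
\[
\int f'\,\sum_\iota\nu_\iota\bigl(\D|g_\iota|^2-d_\iota|g_\iota|^2\bigr)\,d\xi=0 .
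\]
By \eqref{calderon}, $\sum_\iota\nu_\iota\D|g_\iota|^2=0$. As $f$ was arbitrary, the function $G=\sum_\iota\nu_\iota d_\iota|g_\iota|^2$ is constant on $(0,\infty)$. On the other hand, integration by parts gives
\[
d_\iota=\frac{4^{-j}}{2\pi}\int_\R\frac{|g_i(\xi)|^2}{\xi^2}\,d\xi>0 .
\]
Together with \eqref{calderon} this shows $0<G(\xi)\le C\sum_{i,j}4^{-j}|g_i(2^{-j}\xi)|^2\le C\xi^{-2}$ for all $\xi>0$, a contradiction.
\end{proof}

\begin{corollary}\label{cor:dim}
The space $L^2(\R^d)^{O(d)}$ has an orthogonal basis of the form \eqref{system}, with finitely many Schwartz wavelets and arbitrary nodes, if and only if $d\in\{1,3\}$.
\end{corollary}

\begin{proof}
Here $k=\frac{d-1}2$, so the condition is necessary by Theorem \ref{thm:rigid}. Sufficiency is known, cf. \cite{RR05}. Indeed, for $k=0$ and $k=1$ we have $a_{x,g}=\sh_xg^\vee+\sh_{-x}g^\vee$ and $a_{x,g}=\sh_xg^\vee-\sh_{-x}g^\vee$ respectively. Let $g^\vee$ be Meyer's wavelet \cite{Dau92}, shifted so as to be even. Then the $D^j\sh_xg^\vee$ with $x\in\frac12+\Z$ form an orthonormal basis of $L^2(\R)$, and we pass to even or odd parts.
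\end{proof}

\begin{remark}
In rank one the Riesz bounds can nevertheless be brought arbitrarily close to $1$, if the node $0$ is allowed. Take $\Lambda=\frac12\Z$ and use the even Meyer wavelet as $\beta_0$ in Proposition \ref{prop:euclid}, so that $\mathbf B$ is close to a unitary operator. For $I=\emptyset$ the projection $\one_R$ is the identity. So Proposition \ref{prop:key} exchanges all but finitely many $b_\lambda$ with small $\|\mathbf U\|$. By Lemma \ref{lem:refLP}, each remaining $b_\lambda$ is close in the norm $\LP\cdot$ to a function $\sqrt\omega\,\psi=\sqrt\omega\,T_0\psi$ with $\psi$ of Meyer type.
\end{remark}

\section{Appendix: Dunkl Translations}\label{sec:app}

The method also applies to the full space $L^2(\a,\omega)$. The Dunkl translation $\tau_x$ multiplies the Dunkl transform by $E(x,i\,\cdot)$. The wavelets are no longer required to be invariant, so they need only one piece, and the resulting bases are nearly orthonormal.

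\begin{theorem}
For every $k\ge0$ and $\varepsilon>0$ there are $\psi^1,\dots,\psi^r\in C_c^\infty(\a)$ and sets $X_i\subseteq\Lambda$ such that
\[
\bigl\{\sqrt{\omega(x)}\,D^j\tau_{-x}\psi^i:\ j\in\Z,\ 1\le i\le r,\ x\in X_i\bigr\}
\]
is a Riesz basis of $L^2(\a,\omega)$ with both bounds in $[1-\varepsilon,1+\varepsilon]$.
\end{theorem}

\begin{proof}
Replace $J$ by $E$ and $\a_+$ by $\a$ in the definitions of $\J$, $\F$ and $a_{x,g}$, with the appropriate constant $c_k$. The node $x$ may now lie in any open chamber, and $g$ need not be invariant. On the vector $(u\circ w)_{w\in W}$, the operator $L$ acts as $-\Delta$ plus a matrix potential whose entries are combinations of the functions $\ip\alpha x^{-2}$. The results cited in (F1) and (F2) hold with $W$-orbits of balls in place of balls, and with the distance between orbits. So \eqref{sampling}--\eqref{atomLP}, \eqref{fibre} and Lemmas \ref{lem:limit}, \ref{lem:refLP} and \ref{lem:approx} remain valid, by the same proofs without symmetrization.

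As reference basis we take the orthonormal tensor product Meyer basis for $\Lambda$. We replace its $2^n-1$ generators by functions $\beta=\Delta\theta$, $\theta\in C_c^\infty(\a)$, whose Fourier transforms are close to the original ones in $\|\cdot\|_*$. We treat each generator and each closed chamber in turn, by the induction in the proof of Theorem \ref{thm:main}. Thus $b_\lambda=\sh_\lambda\beta$ and $Y=\Lambda\cap\overline{\a_+}$. It suffices to show that in Proposition \ref{prop:key} we can now make $\LP U$ arbitrarily small. We may then allow an error $2^{-s}\varepsilon'$ in the $s$-th exchange, with small $\varepsilon'$.

Fix a large integer $l_0$. In Lemma \ref{lem:approx} we cut off to an annulus with radii comparable to $2^{\pm l_0}$. Since $|h_0|\le C\sqrt{\omega_I}$, we obtain $h$ and $\widetilde b$ with
\[
\|[b_{\lambda_0}-\widetilde b]\|\le C2^{-l_0/4},\qquad\|h\|_*\le C2^{Cl_0},
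\]
where $C$ does not depend on $l_0$. Let $y$ and $x_t$ be as in the proof of Proposition \ref{prop:key}. By \cite{RdJ02}, Cor. 1, we have $\J_I(ty,\xi)=v(\xi)e^{-it\ip y\xi}+o(1)$ locally uniformly off the walls, where $v$ is constant on each chamber of $\Sigma_I$. Lemma \ref{lem:limit} gives $\|a^I_{ty,\gamma}\|\to\|\gamma^\vee\|$ for smooth $\gamma$ with compact support in any open chamber, so $|v|=(2\pi)^{-n/2}$. Put $g_t=he^{it\ip y\cdot}/v$. Then $\|[a^I_{x_t,g_t}-\widetilde b]\|\to0$ by \eqref{fibre}.

Now choose $t$ large, then $g\in\G_c$ close to $g_t$, and then $N$ large. The functions $a_{\lambda+\nu,g}-a^I_{\lambda+\nu,g}$ with $\lambda\in Y_N$ have supports of bounded overlap, and by Lemma \ref{lem:limit} they are uniformly small in $L^2$. So we can achieve $\|U\|\le C2^{-l_0/4}$ and $\|g\|_*\le C2^{Cl_0}$. By \eqref{atomLP} and Lemma \ref{lem:refLP},
\[
\LP U\le C\sum_l\min\bigl(2^{-l_0/4},\,2^{Cl_0}2^{-|l|/4}\bigr)\le C\,l_0\,2^{-l_0/4},
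\]
which tends to zero as $l_0\to\infty$.
\end{proof}

\begin{thebibliography}{999999}
\bibitem[ADH19]{ADH19} J.-Ph. Anker, J. Dziuba\'nski, A. Hejna, Harmonic functions, conjugate harmonic functions and the Hardy space $H^1$ in the rational Dunkl setting. {\it J. Fourier Anal. Appl.} 25 (2019), 2356--2418.
\bibitem[AH13]{AH13} P. Auscher, T. Hyt\"onen, Orthonormal bases of regular wavelets in spaces of homogeneous type. {\it Appl. Comput. Harmon. Anal.} 34 (2013), 266--296.
\bibitem[Bat88]{Bat88} G. Battle, Heisenberg proof of the Balian--Low theorem. {\it Lett. Math. Phys.} 15 (1988), 175--177.
\bibitem[Bui26]{Bui26} T.A. Bui, A self-dual Dunkl wavelet frame and Besov--Triebel--Lizorkin spaces. Preprint, arXiv:2610.27391.
\bibitem[Dad82]{Dad82} J. Dadok, On the $C^\infty$ Chevalley's theorem. {\it Adv. Math.} 44 (1982), 121--131.
\bibitem[Dau92]{Dau92} I. Daubechies, {\it Ten Lectures on Wavelets.} SIAM, 1992.
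\bibitem[DH19]{DH19} J. Dziuba\'nski, A. Hejna, H\"ormander's multiplier theorem for the Dunkl transform. {\it J. Funct. Anal.} 277 (2019), 2133--2159.
\bibitem[EF95]{EF95} J. Epperson, M. Frazier, An almost orthogonal radial wavelet expansion for radial distributions. {\it J. Fourier Anal. Appl.} 1 (1995), 311--353.
\bibitem[GZ97]{GZ97} N.K. Govil, R.A. Zalik, Perturbations of the Haar wavelet. {\it Proc. Amer. Math. Soc.} 125 (1997), 3363--3370.
\bibitem[dJ93]{dJ93} M. de Jeu, The Dunkl transform. {\it Invent. Math.} 113 (1993), 147--162.
\bibitem[dJ06]{dJ06} M. de Jeu, Paley--Wiener theorems for the Dunkl transform. {\it Trans. Amer. Math. Soc.} 358 (2006), 4225--4250.
\bibitem[KUW13]{KUW13} I. Khalidov, M. Unser, J.P. Ward, Operator-like wavelet bases of $L_2(\R^d)$. {\it J. Fourier Anal. Appl.} 19 (2013), 1294--1322.
\bibitem[LR24]{LR24} L. Langen, M. R\"osler, Multiresolution analysis on spectra of Hermitian matrices. arXiv:2410.10364.
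\bibitem[MRU91]{MRU91} C.A. Micchelli, C. Rabut, F.I. Utreras, Using the refinement equation for the construction of pre-wavelets III: Elliptic splines. {\it Numer. Algorithms} 1 (1991), 331--351.
\bibitem[RRS04]{RRS04} V. Rabinovich, S. Roch, B. Silbermann, {\it Limit Operators and Their Applications in Operator Theory.} Birkh\"auser, Basel, 2004.
\bibitem[Rau05]{Rau05} H. Rauhut, Banach frames in coorbit spaces consisting of elements which are invariant under symmetry groups. {\it Appl. Comput. Harmon. Anal.} 18 (2005), 94--122.
\bibitem[RR05]{RR05} H. Rauhut, M. R\"osler, Radial multiresolution in dimension three. {\it Constr. Approx.} 22 (2005), 193--218.
\bibitem[RdJ02]{RdJ02} M. R\"osler, M. de Jeu, Asymptotic analysis for the Dunkl kernel. {\it J. Approx. Theory} 119 (2002), 110--126.
\end{thebibliography}
\end{document}
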